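# The basis problem for filter bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there is a separable Banach space with no filter basis, and even with no Markushevich basis with individual brackets. In Pisier's space, every biorthogonal sequence admits a vector whose $n$-th partial sum has norm at least $c\sqrt n/(\log n)^4$ for all $n\ge2$. On the other hand, every separable space whose dual has no finite cotype has a filter basis. So filter bases do not imply the approximation property, even in reflexive spaces. Finally, a space of nontrivial type with a statistical basis has the bounded approximation property.

## 1. Introduction

Banach spaces are real. Filters on $\mathbb N$ are proper and contain the cofinite sets. For a biorthogonal sequence $(e_n,f_n)_{n\ge1}$ in $X\times X^*$, write
$$S_nx=\sum_{i\le n}f_i(x)e_i .$$

The sequence is an *$\mathcal F$-basis* if $S_nx\to x$ along the filter $\mathcal F$ for every $x\in X$ [CGK, GK]. Applying the $f_i$ shows that the coefficients of such an expansion are unique. A *filter basis* is an $\mathcal F$-basis for some $\mathcal F$. A *statistical basis* is one for the filter of sets of density one.

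The sequence is an *M-basis with individual brackets* [Ka] if, for each $x$, some subsequence of $(S_nx)$ converges to $x$. Every filter basis has this property.

As is common, we include continuity of the $f_n$ in the definition. Continuity follows from uniqueness of expansions when the filter is analytic [RKS]. Whether it follows for all filters is a separate question, which we do not address. Our negative results concern continuous coordinates.

We settle the basis problem and the approximation problem for these notions.

1. Does every separable Banach space have a filter basis, or at least an M-basis with individual brackets?
2. Does the existence of such a basis imply the approximation property (AP)?

### Previous results

Kochanek [Ko] proved that if $\mathcal F$ is generated by fewer than $\mathfrak p$ sets, then an $\mathcal F$-basis yields a finite-dimensional decomposition (FDD). Thus spaces without the bounded approximation property (BAP) have no $\mathcal F$-basis for these filters. Among analytic filters, the Baire property behind his proof holds only for the countably generated ones [AKPS]. In particular, the statistical filter is not covered.

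Avilés, Rosendal, Taylor and Tradacete [ARTT] observed that every space with an FDD has a filter basis. This answered Kania's question whether a space without a Schauder basis can have a filter basis. Many further filter bases in classical spaces are constructed in [KM, KS].

Kadets and Manskova [KM] proved that filter bases satisfy $\sum_n\|S_n\|^{-1}=\infty$, and that in general no more can be said about these norms. Terenzi [T] obtained expansions in every separable space when a permutation of the terms, as well as the brackets, may depend on the vector.

To my knowledge, no separable space was known to lack a filter basis or a statistical basis, and no space without an FDD was known to have a filter basis.

### New results

Consider the following property of an infinite-dimensional space $X$.

> **(P)** $X$ and $X^*$ have cotype 2, and every operator $X\to\ell_2$ is 2-summing.

Pisier [P1; P2, Chapter 10] constructed separable spaces with (P).

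**Theorem A.** *Let $X$ have* (P). *There is $c>0$ such that for every biorthogonal sequence in $X\times X^*$ there is $x\in B_X$ with*
$$\|S_nx\|\ge \frac{c\sqrt n}{(\log n)^4}\qquad\text{for all }n\ge2 .$$
*Hence $X$ has no M-basis with individual brackets, and no $\mathcal F$-basis for any filter $\mathcal F$.*

The exponent $1/2$ is optimal. Pisier's estimate $\|S_n\|\ge\delta\sqrt n$ does not by itself exclude filter bases: the statistical basis of $\ell_2$ in [CGK] has exactly this growth.

**Theorem B.** *Every separable Banach space whose dual has no finite cotype has a filter basis, and hence an M-basis with individual brackets.*

By [ARTT], the filter can be taken to be Borel.

Call $\mathcal F$ an *averaging filter* if there are finitely supported probability measures $\nu_m$ on $\mathbb N$ with $\nu_m(A)\to1$ for every $A\in\mathcal F$. The statistical filter is averaging. So is every summable filter $\{A:\sum_{n\notin A}r_n<\infty\}$, where $r_n>0$ and $\sum r_n=\infty$: take $\nu_m$ proportional to $(r_n)_{n\le m}$.

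**Theorem C.** *If $X$ has an $\mathcal F$-basis for an averaging filter $\mathcal F$, then every complemented subspace of $X$ of type $p>1$ has the BAP.*

**Corollary.**

1. *Every separable space is complemented in a space with a filter basis. Having a filter basis does not pass to complemented subspaces.*
2. *For $1<p<\infty$, $p\neq2$, some subspace of $\ell_p$ has no statistical basis.*
3. *There is a reflexive space which has a filter basis, fails the AP, and has no statistical basis.*

*Proof.* For separable $Y$, the dual of $X=Y\oplus_2(\sum_n\ell_1^n)_2$ contains every $\ell_\infty^n$, so Theorem B applies to $X$. Together with Theorem A this gives (1). For (2) and (3), take $Y\subset\ell_p$ without the AP and apply Theorem C to $Y$ and to $X$. Such $Y$ exist by theorems of Davie, Figiel and Szankowski [LT, I.2.d and II.1.g]. ∎

### The method

Kochanek's key idea is that an $\mathcal F$-basis covers $X$ by the spaces
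$$X_A=\{x:\sup_{n\in A}\|S_nx\|<\infty\},\qquad A\in\mathcal F,$$
and that a covering by few sets forces a uniform bound. For a general filter there are too many sets $A$, so for Theorem C we replace this covering by a countable one: we ask for boundedness on a set of large measure and then, like him, run a Baire category argument.

For Theorem A, we pass to quotients in which a whole block of partial sums becomes a single operator, and obtain a covering by planks.

Theorem B uses an operator-valued version of the telescoping systems of [Ko, §3], which go back to [Ka] and [CGK]. In those systems a partial sum differs from a well-bounded operator by a single boundary term.

## 2. Proof of Theorem A

Let $(\varepsilon_i)$ be independent random signs and $(g_i)$ independent standard Gaussian variables. Write $\|\cdot\|_2$ for the $L_2$-norm of a random vector and $C_2(\cdot)$ for the cotype 2 constant. We use three published results.

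**(F1)** (Pisier [P2, Theorem 4.1].) If $X^*$ and $Y$ have cotype 2, every finite-rank $T:X\to Y$ factors through a Hilbert space as $T=vw$, with
$$\|v\|\|w\|\le C\,\big(C_2(X^*)C_2(Y)\big)^{3/2}\|T\|,$$
where $C$ is absolute.

**(F2)** (Maurey–Pisier [MP].) If $X$ has finite cotype, then $\|\sum g_ix_i\|_2$ and $\|\sum\varepsilon_ix_i\|_2$ are equivalent, with constants depending only on $X$.

**(F3)** (Ball's plank theorem [B].) If $\psi_j\in X^*$ have norm one, $t_j\ge0$ and $\sum_{j=1}^\infty t_j<1$, then some $x\in B_X$ satisfies $|\psi_j(x)|\ge t_j$ for all $j$.

In [KM], (F3) is applied with one plank for each partial sum. We need only one plank for each block.

**Lemma 1.** *Let $(e_n,f_n)$ be biorthogonal in a Banach space $X$, and let $N_1<N_2<\cdots$. Put $E_j=\operatorname{span}\{e_i:N_j<i\le N_{j+1}\}$, and let $q_j:X\to X/E_j$ be the quotient map. If $t_j\geq 0$ and $\sum t_j<1$, there is $x\in B_X$ with*
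$$\|S_nx\|\ge t_j\|q_jS_{N_j}\|\qquad\text{whenever }N_j\le n\le N_{j+1}.$$

*Proof.* The operator $q_jS_{N_j}$ is nonzero and has finite rank. So there is a norm-one $\varphi_j\in(X/E_j)^*$ with $\|\varphi_jq_jS_{N_j}\|=\|q_jS_{N_j}\|$. Apply (F3) to the normalizations of the functionals $\varphi_jq_jS_{N_j}$. For $N_j\le n\le N_{j+1}$ we have $q_jS_n=q_jS_{N_j}$. Hence
$$\|S_nx\|\ge|\varphi_jq_jS_{N_j}x|\ge t_j\|q_jS_{N_j}\|.\qquad∎$$

We must therefore show that projections in $X$ stay large after passing to quotients. The next lemma combines two arguments of Pisier: lifting through a $K$-convex kernel, and the logarithmic bound on $K$-convexity constants (see [P1, P2]). We include a proof.

**Lemma 2.** *Let $E$ be a subspace of dimension $d\ge1$ of a Banach space $X$, with quotient map $q$. For any $y_1,\dots,y_N\in X/E$ there are $x_i\in X$ with $qx_i=y_i$ and*
$$\Big\|\sum\varepsilon_ix_i\Big\|_2\le L\Big\|\sum\varepsilon_iy_i\Big\|_2,\qquad L=C\log(d+1),$$
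*where $C$ is absolute. In particular, $C_2(X/E)\le L\,C_2(X)$.*

*Proof.* Choose $F:\{-1,1\}^N\to X$ with $qF(\varepsilon)=\sum\varepsilon_iy_i$ and $\|F(\varepsilon)\|=\|qF(\varepsilon)\|$. Let $F_1=\sum\varepsilon_ix_i$ be the degree-one part of the Walsh expansion of $F$. Then $qx_i=y_i$. The function $G=F-F_1$ takes values in $E$ and has no degree-one part.

For $|t|\le1$, let $T_t$ multiply the degree-$k$ part of a function by $t^k$. This is convolution with the probability density $\prod(1+t\varepsilon_i)$, so it is a contraction on $L_2(X)$.

Let $K_\ell(\theta)=\sum_{|r|<\ell}(1-|r|/\ell)e^{ir\theta}$ be the Fejér kernel, which is nonnegative and has mean one. Checking on exponentials gives
$$\phi'(0)=\frac1{2\pi}\int_0^{2\pi}2\ell\sin(\ell\theta)K_\ell(\theta)\phi(\theta)\,d\theta\tag{1}$$
for trigonometric polynomials $\phi$ of degree at most $\ell$. Put
$$M=\frac1{2\pi}\int_0^{2\pi}4\ell\sin(\ell\theta)K_\ell(\theta)\,T_{(\sin\theta)/2}\,d\theta .$$
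Then $\|M\|\le4\ell$ on $L_2(X)$, and $M$ multiplies the degree-$k$ part by a scalar $m_k$. By (1), $m_1=1$ and $m_k=0$ for all other $k\le\ell$. For $k>\ell$ we have $|m_k|\le4\ell2^{-k}\le2\ell2^{-\ell}$.

Choose $\ell\le C\log(d+1)$ with $4\ell\sqrt d\le2^\ell$. Since $E$ is $\sqrt d$-isomorphic to a Hilbert space, Parseval's identity gives
$$\|MG\|_2\le\sqrt d\cdot2\ell2^{-\ell}\|G\|_2\le\tfrac12\|G\|_2 .$$
From $F_1=MF-MG$ we obtain
$$\|F_1\|_2\le4\ell\|F\|_2+\tfrac12\big(\|F\|_2+\|F_1\|_2\big).$$
Thus $\|F_1\|_2\le(8\ell+1)\|F\|_2$. The cotype estimate follows because $\|y_i\|\le\|x_i\|$. ∎

**Proposition 3.** *Let $X$ have* (P). *There is $c>0$ with the following property. If $P$ is a projection of rank $N\geq 1$ on $X$, and $q$ is the quotient map by a subspace $E\subset\ker P$ of finite dimension $d\ge1$, then*
$$\|qP\|\ge\frac{c\sqrt N}{(\log(d+1))^{5/2}} .$$

*Proof.* Below, $C$ denotes constants depending only on $X$, and $L$ is as in Lemma 2.

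The operator $qP$ has rank $N$. By (F1) and Lemma 2 we can write $qP=vw$, where
$$w:X\to\ell_2^N,\quad v:\ell_2^N\to X/E,\quad\|w\|=1,\quad\|v\|\le CL^{3/2}\|qP\|.\tag{2}$$
Here we have restricted to the closed range of $w$ and factored out the kernel of $v$. So $v$ is injective and has the same range as $qP$.

Apply Lemma 2 to the images under $v$ of the unit vectors $\delta_i$ of $\ell_2^N$. This gives $u:\ell_2^N\to X$ with $qu=v$ and
$$\Big\|\sum\varepsilon_iu\delta_i\Big\|_2\le L\sqrt N\|v\|.\tag{3}$$

We claim that $wu$ is the identity. Given $h\in\ell_2^N$, choose $x$ with $vh=qPx$. Then $uh-Px\in E\subset\ker P$, so $Puh=Px$. Hence $vwuh=qPuh=vh$, and the claim follows from injectivity of $v$.

Cotype 2, (F2), rotation invariance of Gaussian measure and (3) show that every orthonormal basis $(h_i)$ of $\ell_2^N$ satisfies
$$\sum_i\|uh_i\|^2\le C\Big\|\sum g_iuh_i\Big\|_2^2=C\Big\|\sum g_iu\delta_i\Big\|_2^2\le CL^2N\|v\|^2.\tag{4}$$
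Choose the $h_i$ successively, so that $h_i$ maximizes $\|uh\|$ among unit vectors orthogonal to $h_1,\dots,h_{i-1}$. Let $k=\lceil N/2\rceil$ and $H=\operatorname{span}\{h_k,\dots,h_N\}$. The numbers $\|uh_i\|$ are nonincreasing, so (4) gives
$$\|u|_H\|=\|uh_k\|\le CL\|v\|.$$

By (P) and the closed graph theorem, the 2-summing norm of $w$ satisfies $\pi_2(w)\le C$. Therefore
$$\frac N2\le\sum_{i=k}^N\|wuh_i\|^2\le\pi_2(w)^2\sup_{f\in B_{X^*}}\sum_{i=k}^N|f(uh_i)|^2=\pi_2(w)^2\|u|_H\|^2\le CL^2\|v\|^2 .$$
With (2), this yields $N\le CL^5\|qP\|^2$. ∎

*Proof of Theorem A.* Apply Lemma 1 with $N_j=2^j$ and $t_j=j^{-3/2}/3$. We have $E_j\subset\ker S_{2^j}$ and $\dim E_j=2^j$. Proposition 3 gives $\|q_jS_{2^j}\|\ge c\,2^{j/2}j^{-5/2}$. Hence a single $x\in B_X$ satisfies
$$\|S_nx\|\ge\tfrac c3\,2^{j/2}j^{-4}\qquad(2^j\le n\le2^{j+1},\ j\ge1).$$
This is the required estimate. In particular, no subsequence of $(S_nx)$ converges. ∎

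For projections, write $P\le R$ if $PR=RP=P$. Equivalently, $\operatorname{ran}P\subset\operatorname{ran}R$ and $\ker R\subset\ker P$. We will use the following observation.

> **(O)** An increasing sequence of finite-rank projections with unbounded ranks consists of partial sum operators of one biorthogonal sequence.

Indeed, the successive differences are mutually annihilating projections, and it suffices to choose a basis in the range of each.

**Remark (the exponent is optimal).** Every infinite-dimensional $X$ has a biorthogonal sequence with $\|S_n\|\le4\sqrt n$ for infinitely many $n$.

Given a finite-rank projection $P$, choose $W\subset\ker P$ of dimension $N>\|P\|^2$ with $\|e\|\le2\|e+w\|$ for $e\in\operatorname{ran}P$ and $w\in W$. Since $\pi_2(\mathrm{id}_W)=\sqrt N$, the map $e+w\mapsto w$ has 2-summing norm at most $3\sqrt N$. It therefore extends to $Q:X\to W$ with $\|Q\|\le3\sqrt N$. Then $P+Q\ge P$ is a projection of rank at least $N$ and norm at most $4\sqrt N$. Iterate and use (O).

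## 3. Proof of Theorem B

In this section $X^*$ has no finite cotype. By the Maurey–Pisier theorem [MP], $X^*$ then contains 2-isomorphic copies of $\ell_\infty^n$ for all $n$.

We first find well-complemented copies of $\ell_1^N$ that avoid given finite-dimensional data.

**Lemma 4.** *Let $F\subset X$ be finite-dimensional, let $W\subset X$ be closed and of finite codimension, and let $N\in\mathbb N$. There are operators $a:\ell_1^N\to W$ and $b:X\to\ell_1^N$ with $ba=I$, $b|_F=0$, $\|a\|\le1$ and $\|b\|\le5$.*

*Proof.* Fix a finite-rank projection $Q$ with $F\subset\operatorname{ran}Q$ and $\ker Q\subset W$, and fix a small $\delta>0$. For large $n$, choose $u_1^*,\dots,u_n^*\in X^*$ with
$$\max|c_i|\le\Big\|\sum c_iu_i^*\Big\|\le2\max|c_i|\quad\text{for all scalars }c_i.$$
The map $x\mapsto(u_i^*(x))\in\ell_1^n$ has norm at most 2, and its adjoint is bounded below by 1. So there are $u_j\in X$ with $\|u_j\|\le2$ and $u_i^*(u_j)=\delta_{ij}$.

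Write $Qx=\sum_l\phi_l(x)y_l$. Then $\sum_i\|Q^*u_i^*\|\le2\sum_l\|\phi_l\|\|y_l\|$, a bound independent of $n$. Also, the $Qu_i$ lie in a fixed compact set. For $n$ large we can therefore select $2N$ indices, relabelled $1,\dots,2N$, on which $\|Q^*u_i^*\|\le\delta$ and $\|Qu_i-Qu_j\|\le\delta$.

Let $a'$ send the $i$-th unit vector of $\ell_1^N$ to $(u_{2i-1}-u_{2i})/2$, and let $b'x=(u_{2i-1}^*(x)-u_{2i}^*(x))_{i\le N}$. Then
$$b'a'=I,\qquad\|a'\|,\|b'\|\le2,\qquad\|Qa'\|\le\delta,\qquad\|b'Q\|\le2N\delta .$$
Put $a=(I-Q)a'$ and $b=(I-b'Qa')^{-1}b'(I-Q)$. Then $ba=I$, the range of $a$ lies in $W$, and $b|_F=0$. For small $\delta$,
$$\|a\|\|b\|\le\frac{(2+\delta)(2+2N\delta)}{1-2\delta}\le5.$$
Rescaling finishes the proof. ∎

The next proposition is the main step. Its bound does not depend on $P$.

**Proposition 5.** *Let $P$ be a nonzero finite-rank projection on $X$, and let $m\in\mathbb N$. There are finite-rank projections $P\le R_1\le\dots\le R_J$ such that for every $k\le m$ and all $x_1,\dots,x_k\in B_X$, some $j$ satisfies*
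$$\max_{l\le k}\|R_jx_l\|\le100k^2 .$$

*Proof.* **Step 1: a finite-dimensional quotient.** Let $E=\operatorname{ran}P$. Intersect $\ker P$ with the kernels of finitely many functionals that 2-norm $E$, and take the quotient by this intersection. We obtain a quotient map $\pi:X\to V$ with
$$\dim V<\infty,\qquad\ker\pi\subset\ker P,\qquad\|\pi e\|\ge\tfrac12\|e\|\quad(e\in E).$$

Choose finitely many points in the open unit ball of $V$ whose convex hull contains $\frac12B_V$, and lift them to $B_X$. This gives $Z=\ell_1^d$ and $\sigma:Z\to X$ with $\|\sigma\|\le1$, such that each $v\in V$ equals $\pi\sigma z$ for some $z$ with $\|z\|\le2\|v\|$.

Define $\rho:E\oplus_1Z\to V$ by $\rho(e,z)=\pi(e+\sigma z)$. A *section* is a linear map $s:V\to E\oplus_1Z$ such that
$$\rho s=I_V,\qquad s(\pi e)=(e,0)\quad(e\in E).$$

**Step 2: finitely many sections suffice.** We claim that for any $v_1,\dots,v_k\in B_V$, some section satisfies $\|sv_l\|\le6k^2$ for all $l$.

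Let $H=\operatorname{span}\{v_l\}$ and $H_0=H\cap\pi E$. Using Auerbach bases, choose a projection $p:H\to H_0$ with $\|p\|\le k$, and a linear map $\lambda:H\to E\oplus_1Z$ with $\rho\lambda=I_H$ and $\|\lambda\|\le2k$. The map $s_0(\pi e)=(e,0)$ on $\pi E$ has norm at most 2.

On $H$, put $s=s_0p+\lambda(I-p)$. This is a right inverse of $\rho$ on $H$, of norm at most $2k+2k(k+1)\le6k^2$. It agrees with $s_0$ on $H_0$, so the two maps have a common linear extension to $H+\pi E$. Since $\rho$ is onto, this extends further to a section. The claim is proved.

By compactness of the sets $B_V^k$ for $k\le m$, there is a finite set $\mathcal S$ of sections such that
$$\text{for all }k\le m\text{ and }v_1,\dots,v_k\in B_V,\text{ some }s\in\mathcal S\text{ has }\max_l\|sv_l\|<7k^2.\tag{5}$$
Let $\Lambda=\max_{s\in\mathcal S}\|s\|$, choose an integer $r\ge5m\Lambda$, and put $J=r|\mathcal S|$. Split $\{1,\dots,J\}$ into $r$ consecutive intervals of length $|\mathcal S|$. Let $s_1,\dots,s_J$ list all of $\mathcal S$ on each interval. Write $s_j=(\alpha_j,\beta_j)$, where $\alpha_j:V\to E$ and $\beta_j:V\to Z$.

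**Step 3: the projections.** Apply Lemma 4 with $F=E+\sigma Z$, $W=\ker\pi$ and $N=Jd$. View $\ell_1^N$ as the $\ell_1$-sum of $J$ copies of $Z$. We obtain $a_j:Z\to X$ and $b_j:X\to Z$ with
$$b_ia_j=\delta_{ij}I,\quad\pi a_j=0,\quad b_j|_{E+\sigma Z}=0,\quad\|a_j\|\le1,\quad\sum_j\|b_jx\|\le5\|x\| .$$
Put $t_j=\sigma+a_j$. Then $\|t_j\|\le2$, $\pi t_j=\pi\sigma$ and $b_it_j=\delta_{ij}I$. Define
$$D_j=\sum_{i<j}t_ib_i,\qquad w_j=\pi(I-D_j),\qquad R_j=D_j+(\alpha_j+t_j\beta_j)w_j .$$

Let $K_j=\ker\pi\cap\bigcap_{i<j}\ker b_i$. Clearly $R_j$ vanishes on $K_j$. Moreover,
$$b_iR_j=b_i\quad(i<j),\qquad\pi R_j=\pi D_j+\rho s_jw_j=\pi .$$
Hence $I-R_j$ maps $X$ into $K_j$. It follows that $R_j$ is a projection with kernel $K_j$. These kernels decrease with $j$ and lie in $\ker P$.

For $e\in E$ we have $D_je=0$ and $s_jw_je=(e,0)$, so $R_je=e$. For $i<j$ and $z\in Z$ we have $D_jt_iz=t_iz$ and $w_jt_iz=0$, so $R_jt_iz=t_iz$. Thus
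$$E+\sum_{i<j}t_iZ\ \subset\ \operatorname{ran}R_j\ \subset\ E+\sum_{i\le j}t_iZ .$$
So the ranges contain $E$ and increase with $j$. We conclude that $P\le R_1\le\dots\le R_J$.

**Step 4: the estimate.** Note that $w_1=\pi$ and $w_{j+1}-w_j=-\pi\sigma b_j$. Hence, for $x\in B_X$,
$$\|w_jx\|\le6,\qquad\sum_{j<J}\|w_{j+1}x-w_jx\|\le5,\qquad\|R_jx\|\le10+2\|s_jw_jx\|.\tag{6}$$

Let $x_1,\dots,x_k\in B_X$ with $k\le m$. The $k$ paths $j\mapsto w_jx_l$ have total length at most $5m$. On one of the $r$ intervals, say $I_0$, their total length is at most $5m/r\le1/\Lambda$. Let $j_0=\min I_0$.

Apply (5) to the vectors $w_{j_0}x_l/6$. Every member of $\mathcal S$ occurs on $I_0$, so there is $j\in I_0$ with $\|s_jw_{j_0}x_l\|\le42k^2$ for all $l$. Then
$$\|s_jw_jx_l\|\le42k^2+\Lambda\|w_jx_l-w_{j_0}x_l\|\le42k^2+1 .$$
By (6), $\|R_jx_l\|\le84k^2+12\le100k^2$. ∎

*Proof of Theorem B.* Let $(y_m)$ be a dense sequence of nonzero vectors in $X$.

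Any finite-rank projection $R$ lies below one whose range contains a prescribed vector $y$. Indeed, if $u=y-Ry\neq0$, take $x\mapsto Rx+f(x)u$, where $fR=0$ and $f(u)=1$. Alternating this step with Proposition 5, we build finite-rank projections
$$P_1\le R_{1,1}\le\dots\le R_{1,J_1}\le P_2\le R_{2,1}\le\cdots,$$
where $y_m\in\operatorname{ran}P_m$ and $(R_{m,j})_j$ is given by Proposition 5 for $P_m$ and $m$. By (O), all of these are partial sum operators of one biorthogonal sequence.

Fix $x_1,\dots,x_k\in X$ and $\eta>0$. For every sufficiently large $m\ge k$ there are $x_l'\in\operatorname{ran}P_m$ with $\|x_l-x_l'\|\le\eta$. Proposition 5, applied to the vectors $(x_l-x_l')/\eta$, gives $j$ such that
$$\|R_{m,j}x_l-x_l\|=\|(R_{m,j}-I)(x_l-x_l')\|\le(100k^2+1)\eta\qquad(l\le k).$$

The ranks of the $P_m$ tend to infinity. Hence every finite intersection of the sets
$$\{n:\|S_nx-x\|<\epsilon\},\qquad x\in X,\ \epsilon>0,$$
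is infinite. Together with the cofinite sets, they generate a proper filter $\mathcal F$. By its definition, $S_nx\to x$ along $\mathcal F$ for every $x$. ∎

## 4. Proof of Theorem C

Let $Q$ be a projection of $X$ onto a subspace $Y$ of type $p>1$. Thus, for some $\tau$,
$$\mathbb E\Big\|\sum\varepsilon_iy_i\Big\|\le\tau\Big(\sum\|y_i\|^p\Big)^{1/p}\qquad(y_i\in Y).$$
Put $U_n=QS_n|_Y$, and let $(\nu_m)$ witness that $\mathcal F$ is averaging. Then
$$\lim_m\nu_m\{n:\|U_ny-y\|>t\}=0\qquad(y\in Y,\ t>0).\tag{7}$$

**Step 1: Baire category.** In place of Kochanek's spaces $X_A$, consider the sets
$$Y_L=\big\{y\in Y:\ \nu_m\{n:\|U_ny\|>L\}\le\tfrac1{16}\text{ for all }m\big\},\qquad L\in\mathbb N .$$
They are closed. They cover $Y$, by (7) and because each $\nu_m$ has finite support. So one of them contains a ball. Taking differences, we find $C>0$ with
$$\nu_m\{n:\|U_ny\|>C\|y\|\}\le\tfrac18\qquad(y\in Y,\ m\in\mathbb N).\tag{8}$$

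**Step 2: a good set of indices independent of $y$.** This step is the exhaustion argument from Nikishin's theorem (see [W, III.H]). Fix $m$, and put $\nu=\nu_m$ and $D=8\tau C$.

Suppose that $\sum_{i\le k}\|y_i\|^p\le1$, and let $y_\varepsilon=\sum\varepsilon_iy_i$. By Markov's inequality, $\mathbb P(\|y_\varepsilon\|>8\tau)\le1/8$. With (8), this gives
$$(\mathbb P\times\nu)\{(\varepsilon,n):\|U_ny_\varepsilon\|>D\}\le\tfrac14 .$$
If $\|U_ny_i\|>D$ for some $i$, then flipping $\varepsilon_i$ and using the triangle inequality shows that $\mathbb P(\|U_ny_\varepsilon\|>D)\ge1/2$. Therefore
$$\nu\{n:\max_i\|U_ny_i\|>D\}\le\tfrac12.\tag{9}$$

Call a nonempty set $B\subset\operatorname{supp}\nu$ *bad* if some $y$ satisfies $\|y\|^p\le\nu(B)$ and $\|U_ny\|>D$ for all $n\in B$. Take a maximal disjoint family of bad sets. By (9), its union has measure at most $1/2$. Let $G_m$ be the rest of $\operatorname{supp}\nu$. Then $\nu_m(G_m)\ge1/2$, and
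$$\nu_m\{n\in G_m:\|U_ny\|>t\}\le(D\|y\|/t)^p\qquad(y\in Y,\ t>0).\tag{10}$$
Indeed, if (10) failed, the vector $Dy/t$ would show that the set on the left is bad, contradicting maximality.

**Step 3: averaging.** Define finite-rank operators on $Y$ by
$$T_m=\frac1{\nu_m(G_m)}\sum_{n\in G_m}\nu_m(\{n\})\,U_n .$$
By (10),
$$\|T_m\|\le2\int_0^\infty\min\{1,(D/t)^p\}\,dt=\frac{2Dp}{p-1}.$$
Also,
$$\|T_my-y\|\le2\int_0^\infty\nu_m\{n\in G_m:\|U_ny-y\|>t\}\,dt .$$
The integrand tends to zero pointwise by (7). It is at most 1, and for $t\ge2\|y\|$ it is at most $(2D\|y\|/t)^p$ by (10). Dominated convergence gives $T_my\to y$. Hence $Y$ has the BAP. ∎

Two questions remain open here: whether every separable superreflexive space has a filter basis, and whether a statistical basis implies the AP without an assumption on type.
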